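\documentclass[leqno]{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[On the comparison principle for space-fractional diffusion]{On the comparison principle for space-fractional diffusion equations of Caputo type: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the one-dimensional diffusion equation whose flux is a Caputo derivative. We give a short proof, under the original hypotheses, of the comparison principle of Namba and Rybka for its viscosity solutions. We insert one smooth function between the subsolution and a translate of the supersolution, and we test both with it. Its fractional derivative cancels, so no nonlocal term of a nonsmooth function has to be defined or estimated.
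\end{abstract}

\maketitle

\section{Introduction}
This paper is concerned with the equation
\begin{equation}\label{e:eq}
u_t=(D^\alpha_x u)_x+f\quad\text{in $Q_T=(0,l)\times(0,T)$}.
\end{equation}
Here $0<\alpha<1$, the source $f$ is continuous in $Q_T$, and
\begin{equation}\label{e:caputo}
D^\alpha_x v(x)=\frac{1}{\Gamma(1-\alpha)}\int_0^x v'(x-\xi)\,\frac{d\xi}{\xi^\alpha}
\end{equation}
is the Caputo derivative. Namba and Rybka \cite{NR} introduced viscosity solutions of \eqref{e:eq}. Our goal is a simple proof of their main result, the comparison principle \cite[Theorem 4.1]{NR}.

Equation \eqref{e:eq} comes from a model of infiltration into heterogeneous soil, see \cite{Voller}. It has also been treated by semigroup methods, see \cite{Rys} and the recent survey \cite{RRV}. In the viscosity approach the comparison principle gives uniqueness, and it underlies the existence and regularity results of \cite{NR}, which we do not revisit.

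The proof in \cite{NR}, which is also the one outlined in \cite[Subsection 3.2]{RRV}, follows the usual route for integro-differential equations, cf.\ \cite{Sayah}, \cite{BI}. In \cite{NR} the operator is rewritten as a boundary term plus a hypersingular integral (Proposition 2.1), and their behavior under limits is established (Lemma 2.5). Four definitions of a solution are then shown to be equivalent, so that these terms can be evaluated on the semicontinuous solution itself (Proposition 3.3), and the equation is extended to the terminal time (Proposition 3.6). Finally, the variables are doubled and one passes to the limit in the nonlocal terms. This takes Fatou's lemma and estimates for a gradient which may be unbounded.

We keep the standard doubling of variables, see \cite{CIL}, and need none of the other steps. Doubling makes the subsolution touch a translate of the supersolution. We insert between them a smooth function $w$, allowing an explicit error $m$ whose derivatives are supported in a ball of radius $\delta$. Then $w+m$ is a test function for the subsolution and $w-m$ is one for the supersolution. The boundary condition leaves room to take $w$ constant near the left endpoint, and on such functions the operator commutes with small translations. Hence $w$ disappears when the two inequalities are subtracted. The only nonlocal term left is that of $m$, and it is $O(\delta^{1-\alpha})$.

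Let us indicate the related ideas in the literature. Interposing a regular object between a subsolution and a supersolution goes back to Ilmanen \cite{Ilmanen}, and Cardaliaguet \cite{Card} used it for nonlocal front propagation. Ilmanen's lemma gives a $C^{1,1}$ function between a semiconvex and a semiconcave one, see \cite{FZ}. Thanks to the error $m$, we need only the elementary case of a strict inequality. Della Corte, Fuchs, Kraaij and Nendel \cite{DFKN} also prove comparison by constructing global test functions. They treat general operators on the whole space, using Jensen's lemma and couplings. Discarding a small ball around the singularity of the kernel is classical, see \cite{Sayah}, \cite{BI}. What we add is the use of a common test function, flat near $x=0$, which turns the estimate of the nonlocal terms into a cancellation. No result of the quoted papers is used below.

Section 2 contains two elementary lemmas, and Section 3 recalls the definition of a solution. The comparison principle is Theorem \ref{t:comparison}.

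\section{Preliminaries on fractional derivatives and smooth insertion}

The first lemma is all we need to know about the operator.

\begin{lemma}\label{l:formula}
If $v\in C^\infty(\mathbb{R})$ and $v'(0)=0$, then for $x>0$
$$
(D^\alpha_x v)_x(x)=\frac{1}{\Gamma(1-\alpha)}\int_0^x v''(x-\xi)\,\frac{d\xi}{\xi^\alpha}.
$$
\end{lemma}

\begin{proof}
Since $v''$ is locally bounded and $\xi^{-\alpha}$ is locally integrable, we may differentiate \eqref{e:caputo} by Leibniz's rule. The upper limit contributes a multiple of $v'(0)x^{-\alpha}=0$.
\end{proof}

The second lemma is a classical application of partitions of unity, cf.\ \cite{Dowker}.

\begin{lemma}\label{l:insertion}
Let $\underline w:\mathbb{R}^2\to[-\infty,+\infty)$ be upper semicontinuous and let $\overline w:\mathbb{R}^2\to(-\infty,+\infty]$ be lower semicontinuous, with $\underline w<\overline w$ outside a closed set $F$. Assume that $w_0$ is smooth and satisfies $\underline w\le w_0\le\overline w$ in an open set $N\supset F$. Then there is $w\in C^\infty(\mathbb{R}^2)$ such that $\underline w\le w\le\overline w$ in $\mathbb{R}^2$ and $w=w_0$ on $F$.
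\end{lemma}

\begin{proof}
By semicontinuity, each point outside $F$ lies in an open ball, disjoint from $F$, on which some constant is between $\underline w$ and $\overline w$. These balls and $N$ cover $\mathbb{R}^2$. Let $w$ be the average of the constants and $w_0$ with respect to a smooth, locally finite partition of unity subordinate to this cover. Averaging preserves both bounds, and only $w_0$ contributes on $F$.
\end{proof}

\section{Definition of a solution}

We adopt the setting of \cite[Section 3]{NR}. Put
$$
\Omega=[0,l]\times[0,T),\qquad \partial_pQ_T=\Omega\setminus Q_T,\qquad Q_{T,0}=(0,l)\times[0,T).
$$
We write $B_r(z)$ for the open disc with center $z$ and radius $r$. For a real-valued function $u$ on $Q_{T,0}$ or on $\Omega$, its upper and lower semicontinuous envelopes $u^*$ and $u_*$ are defined on all of $\Omega$. A \emph{test function} is any $\varphi\in C^{2,1}(Q_T)\cap C(Q_{T,0})$ with $\varphi_x(\cdot,t)\in L^1(0,l)$ for $0<t<T$.

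\begin{definition}[{\cite[Definition 3.1]{NR}}]\label{d:visc}
The function $u$ is a (viscosity) \emph{subsolution} of \eqref{e:eq} if $u^*<+\infty$ in $Q_{T,0}$ and
$$
\varphi_t(z)\le(D^\alpha_x\varphi)_x(z)+f(z)
$$
whenever $\varphi$ is a test function and $z\in Q_T$ maximizes $u^*-\varphi$ over $Q_{T,0}$. It is a \emph{supersolution} if $u_*>-\infty$ in $Q_{T,0}$ and the reverse inequality holds whenever $z\in Q_T$ minimizes $u_*-\varphi$ over $Q_{T,0}$.

A function $u$ on $\Omega$ is a \emph{solution with boundary data} $g\in C(\partial_pQ_T)$ if it is both a subsolution and a supersolution and $u^*\le g\le u_*$ on $\partial_pQ_T$.
\end{definition}

Every function in $C^\infty(\mathbb{R}\times[0,T))$ is a test function, and we shall use no others.

\section{Comparison principle}

We now prove \cite[Theorem 4.1]{NR}. None of $u$, $v$, $f$ is assumed to be bounded.

\begin{theorem}\label{t:comparison}
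Assume that $f\in C(Q_T)$ and that a subsolution $u$ and a supersolution $v$ of \eqref{e:eq} satisfy $-\infty<u^*\le v_*<+\infty$ on $\partial_pQ_T$. Then $u^*\le v_*$ throughout $Q_T\cup\partial_pQ_T$.
\end{theorem}

\begin{proof}
Suppose that $u^*>v_*$ at some $z_0=(x_0,t_0)\in Q_T$.

{\it Step 1 (Doubling).} The functions $u^*$ and $-v_*$ are finite and upper semicontinuous on $\Omega$, so
$$
\mu(t):=\max_{[0,l]\times[0,t]}\max\{u^*,-v_*\}
$$
is finite and nondecreasing on $[0,T)$. We choose $\rho\in C^\infty[0,T)$ with $\rho\ge0$, $\rho'>0$,
$$
\theta:=(u^*-v_*)(z_0)-2\rho(t_0)>0\quad\text{and}\quad\lim_{t\to T}(\rho(t)-\mu(t))=+\infty.
$$
(For the last property, take $t_0<\tau_1<\tau_2<\dots\to T$ and require $\rho(\tau_j)\ge\mu(\tau_{j+1})+j$.) Set
$$
U=u^*-\rho,\quad V=v_*+\rho\quad\text{in $\Omega$},\qquad U=-\infty,\quad V=+\infty\quad\text{in $\mathbb{R}^2\setminus\Omega$}.
$$
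Then $U$ and $-V$ are upper semicontinuous on all of $\mathbb{R}^2$, and $U\le V$ outside $Q_T$. Since $\Omega$ is bounded, for each $\varepsilon>0$ the function
$$
\Phi(z,\zeta)=U(z)-V(\zeta)-\frac{|z-\zeta|^2}{\varepsilon}
$$
attains its maximum over $\mathbb{R}^2\times\mathbb{R}^2$, say at $z_\varepsilon=(x_\varepsilon,t_\varepsilon)$, $\zeta_\varepsilon=(y_\varepsilon,s_\varepsilon)$. As $\Phi(z_0,z_0)=\theta$, we have
\begin{equation}\label{e:theta}
\theta+\frac{|z_\varepsilon-\zeta_\varepsilon|^2}{\varepsilon}\le U(z_\varepsilon)-V(\zeta_\varepsilon)\le\max U-\min V<+\infty.
\end{equation}
Thus, along a sequence $\varepsilon\to0$, the points $z_\varepsilon$ and $\zeta_\varepsilon$ have a common limit $\hat z=(\hat x,\hat t)$. By semicontinuity $U(\hat z)-V(\hat z)\ge\theta$, so $\hat z\in Q_T$.

Let $c=U(0,\hat t)+\theta/2$. Since $U(0,\hat t)\le V(0,\hat t)$, semicontinuity gives $r\in(0,\hat x/3)$ such that
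\begin{equation}\label{e:gap}
U<c<V+\theta\quad\text{in $B_{3r}(0,\hat t)$}.
\end{equation}
We fix any $\varepsilon$ in our sequence for which $z_\varepsilon,\zeta_\varepsilon\in Q_T\cap B_r(\hat z)$.

{\it Step 2 (Insertion).} We move both points to the origin by setting, for $h\in\mathbb{R}^2$,
$$
a(h)=U(z_\varepsilon+h)-U(z_\varepsilon),\qquad b(h)=V(\zeta_\varepsilon+h)-V(\zeta_\varepsilon).
$$
The value $\Phi(z_\varepsilon,\zeta_\varepsilon)$ does not increase when $h$ is added to both arguments, to the first only, or to the second only. With $p=2(z_\varepsilon-\zeta_\varepsilon)/\varepsilon$, these three facts read
\begin{equation}\label{e:three}
a(h)\le b(h),\qquad a(h)\le p\cdot h+\frac{|h|^2}{\varepsilon},\qquad b(h)\ge p\cdot h-\frac{|h|^2}{\varepsilon}.
\end{equation}
Let $e=(-\hat x,0)$. If $h\in B_{2r}(e)$, then $z_\varepsilon+h$ and $\zeta_\varepsilon+h$ lie in $B_{3r}(0,\hat t)$. Hence \eqref{e:gap} and $U(z_\varepsilon)-V(\zeta_\varepsilon)\ge\theta$ yield
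\begin{equation}\label{e:left}
a\le c-U(z_\varepsilon)\le b\quad\text{in $B_{2r}(e)$}.
\end{equation}

Fix $\beta\in C^\infty(\mathbb{R}^2)$, positive away from the origin, with $\beta(h)=|h|^2$ for $|h|\le1/2$ and $\beta(h)=1$ for $|h|\ge1$. For $\delta\in(0,r)$ put
$$
m(h)=\frac{\delta^2}{\varepsilon}\,\beta\Big(\frac h\delta\Big).
$$
By \eqref{e:three}, we have $a-m<b+m$ away from the origin. The function $p\cdot h$ lies between $a-m$ and $b+m$ in $B_{\delta/2}(0)$, where $m=|h|^2/\varepsilon$. By \eqref{e:left}, a constant lies between them in the disjoint disc $B_{2r}(e)$. Lemma \ref{l:insertion} with $F=\{0\}\cup\overline{B_r(e)}$ therefore gives $w\in C^\infty(\mathbb{R}^2)$, constant in $B_r(e)$, such that
\begin{equation}\label{e:sandwich}
a\le w+m\quad\text{and}\quad w-m\le b\quad\text{in $\mathbb{R}^2$}.
\end{equation}
All four functions $a$, $b$, $w$, $m$ vanish at the origin.

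{\it Step 3 (Cancellation).} For $z=(x,t)$ we define the test functions
$$
\varphi(z)=(w+m)(z-z_\varepsilon)+\rho(t),\qquad\psi(z)=(w-m)(z-\zeta_\varepsilon)-\rho(t).
$$
By \eqref{e:sandwich}, $z_\varepsilon$ maximizes $u^*-\varphi$ and $\zeta_\varepsilon$ minimizes $v_*-\psi$ over $\Omega$.

The functions $\xi\mapsto(w\pm m)(-\xi,0)$ are constant on the interval $(\hat x-r,\hat x+r)$, which contains $x_\varepsilon$ and $y_\varepsilon$. So Lemma \ref{l:formula} applies to $\varphi(\cdot,t_\varepsilon)$ and $\psi(\cdot,s_\varepsilon)$, and in both integrals the upper limit may be replaced by $\hat x$. That is, $(D^\alpha_x\varphi)_x(z_\varepsilon)=I[w+m]$ and $(D^\alpha_x\psi)_x(\zeta_\varepsilon)=I[w-m]$ with the same linear functional
$$
I[\eta]:=\frac{1}{\Gamma(1-\alpha)}\int_0^{\hat x}\eta_{xx}(-\xi,0)\,\frac{d\xi}{\xi^\alpha}.
$$
Since $m_t(0)=0$, Definition \ref{d:visc} gives
\begin{align*}
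w_t(0)+\rho'(t_\varepsilon)&\le I[w]+I[m]+f(z_\varepsilon),\\
w_t(0)-\rho'(s_\varepsilon)&\ge I[w]-I[m]+f(\zeta_\varepsilon).
\end{align*}
We subtract, and $w$ drops out:
$$
\rho'(t_\varepsilon)+\rho'(s_\varepsilon)\le 2I[m]+f(z_\varepsilon)-f(\zeta_\varepsilon).
$$
Only $I[m]$ depends on $\delta$ here. As $m_{xx}$ vanishes outside $B_\delta(0)$ and is bounded by $\|\beta_{xx}\|_\infty/\varepsilon$, we have
$$
|I[m]|\le\frac{\|\beta_{xx}\|_\infty}{\varepsilon\,\Gamma(2-\alpha)}\,\delta^{1-\alpha}.
$$
We let $\delta\to0$ and then $\varepsilon\to0$. Since $f$ is continuous at $\hat z$, we obtain $2\rho'(\hat t)\le0$, which contradicts $\rho'>0$.
\end{proof}

As in \cite{NR}, uniqueness follows at once.

\begin{corollary}[Uniqueness]
Equation \eqref{e:eq} has at most one solution with given boundary data $g$.
\end{corollary}

\begin{proof}
If $u$ and $v$ are two such solutions, then all their envelopes equal $g$ on $\partial_pQ_T$. Theorem \ref{t:comparison} gives $u\le u^*\le v_*\le v$, and $v\le u$ by symmetry.
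\end{proof}

\begin{remark}
The proof relies on the integrability of the kernel $\xi^{-\alpha}$, but not on the maximum principle for $(D^\alpha_x\,\cdot\,)_x$. This is possible because Definition \ref{d:visc} admits every test function touching the solution globally. The maximum principle serves a different purpose: it shows that classical solutions satisfy the definition, see \cite[Proposition 3.2]{NR}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BI}
G.~Barles and C.~Imbert, \emph{Second-order elliptic integro-differential equations: viscosity solutions' theory revisited}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{25} (2008), 567--585.

\bibitem{Card}
P.~Cardaliaguet, \emph{Front propagation problems with nonlocal terms. II}, J. Math. Anal. Appl. \textbf{260} (2001), 572--601.

\bibitem{CIL}
M.~G. Crandall, H.~Ishii, and P.-L. Lions, \emph{User's guide to viscosity solutions of second order partial differential equations}, Bull. Amer. Math. Soc. (N.S.) \textbf{27} (1992), 1--67.

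\bibitem{DFKN}
S.~Della~Corte, F.~Fuchs, R.~C. Kraaij, and M.~Nendel, \emph{A comparison principle based on couplings of partial integro-differential operators}, arXiv:2410.19566.

\bibitem{Dowker}
C.~H. Dowker, \emph{On countably paracompact spaces}, Canad. J. Math. \textbf{3} (1951), 219--224.

\bibitem{FZ}
A.~Fathi and M.~Zavidovique, \emph{Ilmanen's lemma on insertion of $C^{1,1}$ functions}, Rend. Semin. Mat. Univ. Padova \textbf{124} (2010), 203--219.

\bibitem{Ilmanen}
T.~Ilmanen, \emph{The level-set flow on a manifold}, Proc. Sympos. Pure Math., vol.~54, Part 1, Amer. Math. Soc., Providence, RI, 1993, pp.~193--204.

\bibitem{NR}
T.~Namba and P.~Rybka, \emph{On viscosity solutions of space-fractional diffusion equations of Caputo type}, SIAM J. Math. Anal. \textbf{52} (2020), 653--681. Statements are numbered as in arXiv:1905.00168.

\bibitem{RRV}
S.~Roscani, P.~Rybka, and L.~Venturato, \emph{On problems governed by the one-dimensional space fractional diffusion equation with Caputo flux}, arXiv:2612.05669.

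\bibitem{Rys}
K.~Ryszewska, \emph{An analytic semigroup generated by a fractional differential operator}, J. Math. Anal. Appl. \textbf{483} (2020), 123654.

\bibitem{Sayah}
A.~Sayah, \emph{\'Equations d'Hamilton-Jacobi du premier ordre avec termes int\'egro-diff\'erentiels. I. Unicit\'e des solutions de viscosit\'e}, Comm. Partial Differential Equations \textbf{16} (1991), 1057--1074.

\bibitem{Voller}
V.~R. Voller, \emph{On a fractional derivative form of the Green--Ampt infiltration model}, Adv. Water Resour. \textbf{34} (2011), 257--262.

\end{thebibliography}

\end{document}
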